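\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\title{\bf Least Favorable Distributions for Stochastic Sensitivity Analysis in Matched Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic sensitivity analysis of Lin, Fogarty and Xu treats hidden confounders as random and restricts their means to a band. Its least favorable distribution has been characterized for matched pairs and for two subclasses, and the full mean-band problem was left open. We characterize the optimizers for all set sizes, scores and sensitivity parameters. Every marginal of an optimal product law lies on one explicit one-parameter chain of two-point distributions, at a position that is monotone in the unit's score. The two-group solution can fail in every set of three or more units, and no fixed number of groups suffices. Nevertheless, the worst-case mean can be approximated to any accuracy $\varepsilon$ in time polynomial in the set size and $1/\varepsilon$. We also replace the separation assumption behind the separable algorithm by a necessary and sufficient condition, and give a test whose worst-case size tends to the nominal level without either condition.
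\end{abstract}

\section{Introduction}

\subsection{A motivating example}

\citet{lin26} reanalyze a study of blood pressure in which each of 206 binge drinkers is matched to between one and ten controls. As in \citet{ros87}, a hidden factor $G\in[1,\Gamma]$ multiplies each subject's odds of treatment. In their analysis $G$ is random, and a second parameter $g$ keeps its mean away from the endpoints. The natural target is the worst case over this \emph{mean-band class}. Their results identify that worst case for the 45 pairs, but not for the 161 larger sets. The analysis is therefore carried out within two subclasses, one allowing two distinct marginals per product law and the other allowing only the values $1$ and $\Gamma$.

Three subjects are enough for these restrictions to matter. Take scores $(1,q,0)$, $\Gamma=10$ and $g=0.3$, so that each mean lies in $[3.7,7.3]$. The worst case gives the first subject the constant $7.3$, and gives the third the value $10$ with probability $0.3$ and $1$ otherwise. A two-group solution treats the middle subject like one of these two. At $q=0.78$, however, the worst case gives that subject the value $10$ with probability $0.7$. At $q=0.805$ it uses the values $1$ and approximately $8.8$. We show that these patterns exhaust the possibilities in matched sets of any size.

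\subsection{Overview and contributions}

In the conventional model, the least favorable confounder is binary and ordered like the scores \citep{rk90}. The separable algorithm of \citet{gas00} selects one such configuration in each set, and \citet{lin26} extend the algorithm to random confounders. They solve the two-group and Bernoulli subclasses. For the full class they show that some optimizer has two-point marginals, which leaves a nonconvex program with $3n$ variables and $2^n$ terms for a set of size $n$. They ask for an explicit description of the optimizers, for conditions under which two groups suffice, and for an efficient algorithm.

Our main result, Theorem~\ref{thm:chain}, gives the description with no additional hypothesis. As the score decreases, the optimal marginal moves monotonically along a single chain. It starts as a point mass at the largest admissible mean, spreads out at that mean with its lower support point fixed at $1$, and ends as the endpoint distribution with the smallest admissible mean. The same structure attains the exact finite-sample worst-case $p$-value. We derive a checkable sufficient condition for two groups to be optimal, a complete solution for triples, and examples requiring arbitrarily many groups. Theorem~\ref{thm:alg} gives a polynomial-time approximation scheme with an explicit error bound.

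We also sharpen the justification of the separable algorithm in Theorem~1 of \citet{lin26}, which assumes that laws with larger variance are separated from the optimum in mean. Theorem~\ref{thm:valid} gives the exact condition for uniform validity, together with a test that does not need it. This part builds on \citet{fs16}, who optimize the deviate directly in the conventional model, and on \citet{ros18}, who corrects the separable approximation by a tangent bound. The correction is Rosenbaum's idea. We add that its negligibility is necessary as well as sufficient, and that the condition can fail in the mean-band class.

Section~\ref{sec:back} fixes notation, Section~\ref{sec:valid} treats validity, Section~\ref{sec:chain} characterizes the optimizers, and Section~\ref{sec:alg} treats computation. Proofs are in the supplementary material.

\section{Background: matched design and the mean-band class}\label{sec:back}

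\subsection{Matched design and the separable algorithm}

There are $I$ independent matched sets, and exactly one of the $n_i\ge2$ units in set $i$ is treated. We condition on the potential outcomes, the observed covariates and the design, and we assume Fisher's sharp null. The scores $q_{ij}$ are then fixed. The test statistic is $T=\sum_iT_i$, where $T_i$ is the score of the treated unit in set $i$. The hidden vector $(G_{i1},\dots,G_{in_i})\in[1,\Gamma]^{n_i}$ has an unknown law $P_i$ in a class $\cP_i$, and unit $j$ is treated with probability
\[
\varrho_{ij}(P_i)=\E_{P_i}\Bigl[G_{ij}\Big/\sum_{l}G_{il}\Bigr].
\]
Let $\cP$ consist of the laws $P=\bigotimes_iP_i$ with $P_i\in\cP_i$. Write $\mu_i(P_i)$ and $\nu_i^2(P_i)$ for the mean and variance of $T_i$, and $\mu(P)$ and $\nu^2(P)$ for those of $T$.

The separable algorithm chooses $P_i^*$ to maximize $\mu_i$, breaking ties in favor of the largest $\nu_i^2$. Such a law is called \emph{least favorable}. Put $P^*=\bigotimes_iP_i^*$. At level $\alpha\in(0,1/2)$, with $z=\Phi^{-1}(1-\alpha)$, the algorithm rejects when $T\ge c^*:=\mu(P^*)+z\nu(P^*)$.

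\subsection{The mean-band class}

We drop the index $i$ when discussing one set, and label its units so that $q_1\ge\dots\ge q_n$. To exclude trivial cases and the conventional model, we assume $q_1>q_n$, $\Gamma>1$ and $0<g\le1/2$. Put
\[
m^-=1+(\Gamma-1)g,\qquad m^+=\Gamma-(\Gamma-1)g.
\]
Let $\cL^\otimes(g)$ be the set of product laws $Q=\bigotimes_jQ_j$ on $[1,\Gamma]^n$ whose marginal means lie in $[m^-,m^+]$. The mean-band class consists of all mixtures of such laws. The set $\cL^\otimes(g)$ is weakly compact, so
\begin{equation}\label{eq:obj}
\mu^\star=\max_{Q\in\cL^\otimes(g)}\mu(Q),\qquad
\mu(Q)=\E_Q\Bigl[\frac{\sum_jq_jG_j}{\sum_jG_j}\Bigr],
\end{equation}
is attained. By a \emph{maximizer} we mean a product law attaining \eqref{eq:obj}.

We use two results of \citet{lin26}. By their Theorem~2, the mixtures with the largest mean are exactly the mixtures of maximizers, and a maximizer of largest variance is least favorable among all mixtures. To state the other, let $B_p=(1-p)\delta_1+p\delta_\Gamma$. By their Theorem~3, the largest mean $\mu^{\rm 2G}$ among laws in $\cL^\otimes(g)$ with at most two distinct marginals is attained by $\delta_{m^+}^{\otimes k}\otimes B_g^{\otimes(n-k)}$ for some $1\le k<n$.

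\section{Validity without a separation assumption}\label{sec:valid}

Let $\bar q_i$ be the average score in set $i$, let $\sigma_i^2=n_i^{-1}\sum_j(q_{ij}-\bar q_i)^2$, and let $\sigma^2=\sum_i\sigma_i^2$. Limits are taken as $I\to\infty$ with $\Gamma$ fixed. The scores and classes may depend on $I$.

\begin{assumption}\label{as}
(a) For each $i$, the set of vectors $(\varrho_{ij}(P_i))_j$ with $P_i\in\cP_i$ is compact and convex. (b) We have $\sigma>0$ and, for some $\zeta>0$, $\sigma^{-(2+\zeta)}\sum_in_i^{-1}\sum_j|q_{ij}-\bar q_i|^{2+\zeta}\to0$.
\end{assumption}

Part (a) holds for the mean-band, two-group and Bernoulli mixture classes. Part (b) is implied by the Lyapunov condition in Assumption~1(i) of \citet{lin26}. With $\lambda^*=z/\{2\nu(P^*)\}$, define
\begin{align*}
c&=\max_{P\in\cP}\{\mu(P)+z\nu(P)\},\\
\Delta&=\sum_i\max_{P_i\in\cP_i}\bigl[\mu_i(P_i)-\mu_i(P_i^*)+\lambda^*\{\nu_i^2(P_i)-\nu_i^2(P_i^*)\}\bigr]\ge0.
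\end{align*}

\begin{theorem}\label{thm:valid}
Suppose that Assumption~\ref{as} holds.
\begin{enumerate}
\item[(i)] The test with critical value $c$ satisfies $\sup_{P\in\cP}\P_P(T\ge c)\to\alpha$. Moreover,
\begin{equation}\label{eq:dual}
c=\inf_{\lambda>0,\ a\in\mathbb R^I}\Bigl[\frac{z^2}{4\lambda}+\sum_i\max_{P_i\in\cP_i}\E_{P_i}\{T_i+\lambda(T_i-a_i)^2\}\Bigr].
\end{equation}
\item[(ii)] The separable algorithm satisfies $\limsup_I\sup_{P\in\cP}\P_P(T\ge c^*)\le\alpha$ if and only if $\Delta/\sigma\to0$.
\end{enumerate}
\end{theorem}

Assumption~1(ii) of \citet{lin26} requires bounded variances, and a total mean gap at least a constant times the number of sets in which $P$ has larger variance than $P^*$. Applied to the law attaining $\Delta$, with $\lambda^*\to0$, it forces $\Delta=0$ for large $I$. Theorem~\ref{thm:valid} shows that $\Delta=o(\sigma)$ is exactly what is needed.

For the mean-band class, each inner maximum in \eqref{eq:dual} is an instance of \eqref{eq:obj} with scores $q_{ij}+\lambda(q_{ij}-a_i)^2$. Any $(\lambda,a)$, together with upper bounds on these maxima, gives a conservative critical value. It therefore remains to solve \eqref{eq:obj}.

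\section{Least favorable distributions in the mean-band class}\label{sec:chain}

\subsection{A chain of two-point laws}

For $b\in[m^+,\Gamma]$, let
\[
A_b=\frac{b-m^+}{b-1}\,\delta_1+\frac{m^+-1}{b-1}\,\delta_b .
\]
This law has mean $m^+$, with $A_{m^+}=\delta_{m^+}$ and $A_\Gamma=B_{1-g}$. The \emph{chain} runs through the laws $A_b$ as $b$ increases from $m^+$ to $\Gamma$, and then through the laws $B_p$ as $p$ decreases from $1-g$ to $g$. Define also
\[
\bar\mu=\max_{1\le k<n}\frac{m^+\sum_{j\le k}q_j+\sum_{j>k}q_j}{km^++n-k},
\]
which is the conventional worst-case mean at sensitivity parameter $m^+$.

\begin{theorem}\label{thm:chain}
Let $Q$ be any maximizer of \eqref{eq:obj}.
\begin{enumerate}
\item[(i)] Every $Q_j$ lies on the chain, with $Q_1=\delta_{m^+}$ and $Q_n=B_g$. The position of $Q_j$ on the chain is nondecreasing in $j$, and units with equal scores have equal marginals.
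\item[(ii)] If $q_j\le\mu^\star$, then $Q_j=B_g$. If $q_j\ge\bar\mu$, then $Q_j=\delta_{m^+}$.
\end{enumerate}
Moreover, some least favorable distribution over the mean-band class has the form
\begin{equation}\label{eq:form}
A_{b_1}\otimes\dots\otimes A_{b_r}\otimes B_g^{\otimes(n-r)},\qquad
m^+=b_1\le\dots\le b_r\le\Gamma,\quad 1\le r<n.
\end{equation}
\end{theorem}

The top-$k$ structure thus survives for the means: the leading units take the largest admissible mean and the rest take the smallest. What is new is that the leading units become more dispersed as their scores fall. The two-group solution is the special case $b_1=\dots=b_r=m^+$. Since $\mu^{\rm2G}\le\mu^\star$, part (ii) immediately gives a way to certify it.

\begin{corollary}\label{cor:2g}
If no score lies strictly between $\mu^{\rm 2G}$ and $\bar\mu$, then every maximizer is a two-group law and $\mu^\star=\mu^{\rm2G}$.
\end{corollary}

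The structure also holds for exact tail probabilities, whether or not the statistic is two-point.

\begin{corollary}\label{cor:tail}
Let each $\cP_i$ be the mean-band class. For every $I$ and every threshold $x$, $\sup_{P\in\cP}\P_P(T\ge x)$ is attained by a law that has the form \eqref{eq:form} in each matched set.
\end{corollary}

\subsection{When are more than two groups needed?}

Suppose that $k\ge1$ units have score $1$, one unit has score $q\in(0,1)$, and $n-k-1\ge1$ units have score $0$. Up to an affine change of scores, this covers every triple with distinct scores. Let $Y$ be $km^+$ plus the sum of $n-k-1$ independent draws from $B_g$, and put
\[
\tau_e(b)=km^+\,\frac{\E[(b+Y)^{-e}(1+Y)^{-1}]}{\E[Y(b+Y)^{-e}(1+Y)^{-1}]},\qquad e=1,2.
\]

\begin{proposition}\label{prop:three}
The function $\tau_2$ is strictly decreasing, and $0<\tau_1(\Gamma)<\tau_2(\Gamma)<\tau_2(m^+)<1$. For $q\ne\tau_1(\Gamma)$ the maximizer is unique, and the marginal of the middle unit is
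\[
\begin{cases}
B_g,& q<\tau_1(\Gamma),\\
B_{1-g},& \tau_1(\Gamma)<q\le\tau_2(\Gamma),\\
A_b\ \text{ with }\tau_2(b)=q,& \tau_2(\Gamma)<q<\tau_2(m^+),\\
\delta_{m^+},& q\ge\tau_2(m^+).
\end{cases}
\]
At $q=\tau_1(\Gamma)$, the optimal marginals are the $B_p$ with $g\le p\le1-g$.
\end{proposition}

For $g<1/2$, two groups are therefore optimal in this setting if and only if $q\notin(\tau_1(\Gamma),\tau_2(m^+))$. For $g=1/2$ the exceptional interval is $(\tau_2(\Gamma),\tau_2(m^+))$. Hence two groups suffice for all scores if and only if $n=2$.

In the motivating example the three thresholds are $0.773$, $0.802$ and $0.809$. At $q=0.78$ we have $\mu^{\rm2G}\approx0.7415$ and $\mu^\star\approx0.7427$. The gap is small, but it accumulates: with $I$ such triples, the worst-case size of the two-group test over the full class tends to one.

\begin{example}[The separable algorithm can fail]\label{ex}
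Let $g<1/2$. Give triple $i$ the scores $(1,\tau_1(\Gamma)+\epsilon/i,0)$, where $0<\epsilon<\tau_2(\Gamma)-\tau_1(\Gamma)$. Then $P^*$ gives every middle unit the law $B_{1-g}$. Let $P$ use $B_g$ instead. By Proposition~\ref{prop:three}, $\mu(P^*)-\mu(P)=O(\log I)$. For scores $(1,q,0)$ we have $\E T_i^2=\E T_i-q(1-q)\varrho_{i2}$, and $\varrho_{i2}$ is strictly smaller under $P$. So $\nu(P^*)/\nu(P)$ tends to a limit $\gamma<1$, and $\P_P(T\ge c^*)\to1-\Phi(\gamma z)>\alpha$.
\end{example}

The next result shows that no part of the family $\{A_b\}$ can be discarded from \eqref{eq:form}.

\begin{proposition}\label{prop:many}
Fix $\Gamma$, $g$, $\epsilon>0$ and $m^+<\beta_1<\dots<\beta_d<\Gamma$. There is a matched set in which every maximizer has $A_{b_1},\dots,A_{b_d}$ among its marginals, with $|b_j-\beta_j|<\epsilon$ for all $j$. In particular, the number of distinct marginals needed is unbounded.
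\end{proposition}

\section{Computing the worst case}\label{sec:alg}

For an integer $K\ge1$, a \emph{grid law} is a product whose marginals are $B_g$ or $A_b$ with $b\in\{m^++i(\Gamma-m^+)/K:0\le i\le K\}$. Put $R=q_1-q_n$ and
\[
\varepsilon_K=\frac{Rg^2}{4(1-g)^3K^2}\le\frac{R}{2K^2}.
\]

\begin{theorem}\label{thm:alg}
\begin{enumerate}
\item[(i)] Some grid law $Q$ of the form \eqref{eq:form} satisfies $\mu(Q)\ge\mu^\star-\varepsilon_K$. There are at most $\binom{n+K-1}{K+1}$ grid laws of this form.
\item[(ii)] A grid law with $\mu(Q)\ge\mu^\star-\varepsilon_K$ can be found with a number of arithmetic operations and comparisons bounded by a polynomial in $n$ and $K$. The polynomial does not depend on $\Gamma$, $g$ or the scores.
\end{enumerate}
\end{theorem}

In both parts, $\mu(Q)+\varepsilon_K$ is a certified upper bound on $\mu^\star$ and can be used in \eqref{eq:dual}. Part (i) is the practical route for sets of ordinary size. With $n=11$, $g=0.2$ and $K=10$, there are at most $167{,}960$ candidates and the error is below $0.0002R$. The treatment probabilities of the candidates do not depend on the scores, so they need to be computed only once for each $(n,\Gamma,g)$. Part (ii) rests on the fact that, when many dispersion parameters $b_j$ are free, the objective is supermodular in them on a box containing an optimizer.

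\section{Discussion}

The mean-band analysis can be carried out without a two-group or Bernoulli restriction, and its test can be calibrated without a separation assumption. Some limitations remain. When several units have intermediate scores, the $b_j$ are found numerically, and Corollary~\ref{cor:2g} is only a sufficient condition for two groups to be optimal. The degree of the polynomial in Theorem~\ref{thm:alg}(ii) is an absolute constant that we have not tried to make small. Finally, we have assumed one treated unit per set. Sets with one control and several treated units involve $1/G_j$, for which the mean band is a different constraint.

\begin{thebibliography}{99}
\bibitem[Fogarty and Small(2016)]{fs16}
Fogarty, C.~B. and Small, D.~S. (2016). Sensitivity analysis for multiple comparisons in matched observational studies through quadratically constrained linear programming. \emph{J. Amer. Statist. Assoc.}, 111:1820--1830.
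\bibitem[Gastwirth et~al.(2000)]{gas00}
Gastwirth, J.~L., Krieger, A.~M., and Rosenbaum, P.~R. (2000). Asymptotic separability in sensitivity analysis. \emph{J. R. Stat. Soc. B}, 62:545--555.
\bibitem[Kakade and Langford(2002)]{kl02}
Kakade, S. and Langford, J. (2002). Approximately optimal approximate reinforcement learning. In \emph{Proc. 19th International Conference on Machine Learning}, 267--274.
\bibitem[Karlin(1968)]{kar68}
Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
\bibitem[Karlin and Studden(1966)]{ks66}
Karlin, S. and Studden, W.~J. (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.
\bibitem[Lin et~al.(2026)]{lin26}
Lin, M., Fogarty, C.~B., and Xu, G. (2026). Stochastic sensitivity analysis for matched observational studies. arXiv:2606.05120.
\bibitem[Rosenbaum(1987)]{ros87}
Rosenbaum, P.~R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika}, 74:13--26.
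\bibitem[Rosenbaum(2018)]{ros18}
Rosenbaum, P.~R. (2018). Sensitivity analysis for stratified comparisons in an observational study of the effect of smoking on homocysteine levels. \emph{Ann. Appl. Stat.}, 12:2312--2334.
\bibitem[Rosenbaum and Krieger(1990)]{rk90}
Rosenbaum, P.~R. and Krieger, A.~M. (1990). Sensitivity of two-sample permutation inferences in observational studies. \emph{J. Amer. Statist. Assoc.}, 85:493--498.
\bibitem[Schrijver(2000)]{sch00}
Schrijver, A. (2000). A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{J. Combin. Theory Ser. B}, 80:346--355.
\end{thebibliography}

\newpage
\appendix
\begin{center}\Large\bf Supplementary Material\end{center}

Sections~\ref{app:valid}, \ref{app:chain} and \ref{app:alg} prove the results of Sections~\ref{sec:valid}, \ref{sec:chain} and \ref{sec:alg}, respectively. Several tools are classical. Lemma~\ref{lem:cross} uses a polynomial minorant, as in the theory of moment problems \citep{ks66}. Lemma~\ref{lem:mono} uses a sign-change argument from total positivity \citep{kar68}. Identity~\eqref{eq:compare} is a continuous-time form of the performance-difference identity of dynamic programming \citep{kl02}.

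\section{Proofs of results in Section~\ref{sec:valid}}\label{app:valid}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Every $\varrho_{ij}$ lies in $[1/(\Gamma n_i),\Gamma/n_i]$. Since $\nu_i^2=\min_a\E(T_i-a)^2$, every $P_i$ satisfies
\[
\frac{\sigma_i^2}{\Gamma}\le\nu_i^2\le\Gamma\sigma_i^2,\qquad
(\mu_i-\bar q_i)^2\le\Gamma\sigma_i^2 .
\]
The ratio of $\E|T_i-\mu_i|^{2+\zeta}$ to $n_i^{-1}\sum_j|q_{ij}-\bar q_i|^{2+\zeta}$, and its reciprocal, are likewise at most $2^{2+\zeta}\Gamma$ for nonconstant scores. So Lyapunov's theorem applies along every sequence of laws $P\in\cP$. The normal approximation is therefore uniform in $P$ and in the threshold $x$:
\[
\sup_P\P_P(T\ge x)=1-\Phi\{z-d(x)\}+o(1),\qquad
d(x)=\max_P\frac{\mu(P)+z\nu(P)-x}{\nu(P)} .
\]
Since $d(c)=0$, the first claim in (i) follows.

For \eqref{eq:dual}, write $z\nu=\inf_{\lambda>0}\{\lambda\nu^2+z^2/(4\lambda)\}$. The function $\mu+\lambda\nu^2+z^2/(4\lambda)$ is continuous, convex in $\lambda$, and concave in the treatment probabilities, which range over a compact convex set. The minimax theorem lets us exchange the maximum and the infimum, after which the maximum separates over sets. A second exchange in each set, using $\nu_i^2=\inf_a\E(T_i-a)^2$, gives \eqref{eq:dual}.

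For (ii), we have $c\ge c^*$ and
\[
\Gamma^{-1/2}(c-c^*)/\sigma\le d(c^*)\le\Gamma^{1/2}(c-c^*)/\sigma.
\]
Uniform validity is thus equivalent to $c-c^*=o(\sigma)$. Write $\mu^*=\mu(P^*)$ and $\nu^*=\nu(P^*)$. For every $P$,
\begin{equation}\label{eq:tangent}
\mu(P)+z\nu(P)-c^*=\bigl[\mu(P)-\mu^*+\lambda^*\{\nu^2(P)-\nu^{*2}\}\bigr]-\lambda^*\{\nu(P)-\nu^*\}^2 .
\end{equation}
Hence $c-c^*\le\Delta$, which proves sufficiency.

Conversely, let $P$ attain $\Delta$ and fix $w\in(0,1)$. Let $P^w\in\cP$ have the treatment probabilities of $(1-w)P_i^*+wP_i$ in each set. The variance in set $i$ is then
\[
(1-w)\nu_i^2(P_i^*)+w\nu_i^2(P_i)+w(1-w)\{\mu_i(P_i)-\mu_i(P_i^*)\}^2 .
\]
So the bracket in \eqref{eq:tangent} is at least $w\Delta$ at $P^w$, and $|\nu^2(P^w)-\nu^{*2}|\le5\Gamma w\sigma^2$. It follows that $c-c^*\ge w\Delta-Cw^2\sigma$, where $C$ depends only on $\Gamma$ and $z$. If $c-c^*=o(\sigma)$, then $\limsup\Delta/\sigma\le Cw$ for every $w$, so $\Delta/\sigma\to0$.
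\end{proof}

\section{Proofs of results in Section~\ref{sec:chain}}\label{app:chain}

\subsection{A hazard representation}

Put $X_j=(G_j-1)/(\Gamma-1)$, $\kappa=1/(\Gamma-1)$ and $M=1-g$. Then $G_j$ is proportional to $\kappa+X_j$, and a law for $X_j$ is \emph{feasible} if it lives on $[0,1]$ and has mean in $[g,M]$. We use this scale from now on, except in the proof of Proposition~\ref{prop:three}. For $t\ge0$, let
\[
L_j(t)=\E e^{-tX_j},\qquad h_j=-L_j'/L_j,\qquad v_j=-h_j' .
\]
The \emph{hazard} $h_j(t)$ and the function $v_j(t)$ are the mean and variance of the tilted law $e^{-tx}Q_j(dx)/L_j(t)$. In particular, $h_j$ is nonincreasing. For a product law $Q$, define
\begin{gather*}
S(t)=e^{-n\kappa t}\prod_jL_j(t),\qquad H=-S'/S=\sum_j(\kappa+h_j),\qquad \psi=\frac1H\sum_jq_j(\kappa+h_j),\\
W_\theta=\sum_j(q_j-\theta)(\kappa+h_j)=H(\psi-\theta),\qquad
V(t)=\frac1{S(t)}\int_t^\infty SH\psi .
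\end{gather*}
Write $S_{-J}=S/\prod_{j\in J}L_j$. Integrals without limits are over $(0,\infty)$. From $1/x=\int e^{-tx}dt$ and $\int SH=1$, we get
\begin{equation}\label{eq:rep}
\mu(Q)=V(0)=q_j+\int L_j\,S_{-j}W_{q_j}\qquad\text{for each }j .
\end{equation}
The factor $S_{-j}W_{q_j}$ does not involve $Q_j$. Also, $V$ is bounded and
\[
V'=H(V-\psi)=\sum_j(\kappa+h_j)(V-q_j).
\]

Now let $\tilde h_1,\dots,\tilde h_n:[0,\infty)\to[0,1]$ be any continuous functions. Put
\[
\tilde S(t)=\exp\Bigl\{-\int_0^t\sum_j(\kappa+\tilde h_j)\Bigr\},\qquad
\tilde\mu=\int\tilde S\sum_jq_j(\kappa+\tilde h_j).
\]
If the $\tilde h_j$ are the hazards of a product law, then $\tilde\mu$ is its mean. We have
\[
(\tilde SV)'=\tilde S\sum_j(h_j-\tilde h_j)(V-q_j)-\tilde S\sum_jq_j(\kappa+\tilde h_j),
\]
and integration gives
\begin{equation}\label{eq:compare}
\mu(Q)-\tilde\mu=\int\tilde S\sum_j(h_j-\tilde h_j)(q_j-V).
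\end{equation}

We index the chain by $u\in[0,M]$. Let $C_u$ be the law on $\{0,b\}$ with mean $a$, where $b=\min(M+u,1)$ and $a=\min(M,1-u)$. Thus $C_0$ corresponds to $\delta_{m^+}$ and $C_M$ to $B_g$. The hazard of $C_u$ is
\begin{equation}\label{eq:eta}
\eta_u(t)=\frac{a}{1+(b-a)e_t(b)},\qquad e_t(y)=\int_0^te^{xy}\,dx .
\end{equation}
For $t>0$, this is continuous and strictly decreasing in $u$. For $u>0$ we have $\eta_u(\infty)=0$, and the tilted variance is $\eta_u(b-\eta_u)>0$. Its logarithmic derivative is
\begin{equation}\label{eq:logvar}
\frac{d}{dt}\log\{\eta_u(b-\eta_u)\}=2\eta_u-b,\qquad\text{which is nonincreasing in }u .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:chain}}

The first lemma shows that a feasible hazard can cross the hazards of the chain in only one direction.

\begin{lemma}\label{lem:cross}
Let $h$ be the hazard of a feasible law. For each $t>0$ there is a unique $U(t)\in[0,M]$ with $h(t)=\eta_{U(t)}(t)$. If the law is not on the chain, then $U$ is strictly decreasing.
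\end{lemma}

\begin{proof}
Let $X$ have the given law, with mean $m\in[g,M]$. Then $h(t)\le m\le M=\eta_0(t)$. Also $\E Xe^{-tX}\ge me^{-t}$ and $\E e^{-tX}\le1-m+me^{-t}$, so $h(t)\ge\eta_M(t)$. This gives existence and uniqueness of $U(t)$.

Suppose that the law is not on the chain and that $h(t)=\eta_u(t)$ for some $t>0$. Let $b$ be the upper support point of $C_u$, and let $Y$ have the law of $X$ tilted at $t$, so that $\E Y=h:=h(t)$. We claim that
\begin{equation}\label{eq:second}
\E Y^2<bh .
\end{equation}
The variable $Y$ is not supported on $\{0,b\}$, because a law on $\{0,b\}$ is determined by its hazard at $t$ and would equal $C_u$. If $b=1$, this proves \eqref{eq:second}.

Otherwise $a=M\le b$. Put $f(y)=(y-M)e_t(y)$. Since $e_t$ is positive, strictly increasing and convex, $f$ is strictly convex on $[M,\infty)$ and $f'(b)\ge f'(M)=e_t(M)>0$. For $0\le y<M$,
\[
f(y)>(y-M)f'(M)\ge(y-M)f'(b)\ge f(b)+f'(b)(y-b),
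\]
where the last step uses $f(b)+f'(b)(M-b)\le f(M)=0$. So $f$ lies strictly above its tangent at $b$ for all $y\ge0$ other than $b$. Multiplying by $Y$ and taking expectations,
\[
\E Yf(Y)>hf(b)+f'(b)(\E Y^2-bh).
\]
On the other hand, $(y-M)e^{ty}=y-M+yf(y)$ and $\E(Y-M)e^{tY}=(m-M)/\E e^{-tX}\le0$. Hence $\E Yf(Y)\le M-h$, and $M-h=hf(b)$ by \eqref{eq:eta}. This proves \eqref{eq:second}.

By \eqref{eq:second}, $(h-\eta_u)'(t)=bh-\E Y^2>0$. Thus $h-\eta_u$ has positive derivative at each of its zeros in $(0,\infty)$, so it stays positive after a zero. In other words, $U(t)=u$ implies $U(t')<u$ for all $t'>t$.
\end{proof}

In particular, for all $t>0$, we have $h(t)<\eta_0(t)$ unless the law is $C_0$, and $h(t)>\eta_M(t)$ unless it is $C_M$. So $C_0$ has the strictly smallest Laplace transform among feasible laws, and $C_M$ has the strictly largest. For $1\le k<n$, put
\[
\Lambda_k=(\kappa+M)\sum_{l\le k}(q_l-q_{k+1})-\kappa\sum_{l>k}(q_{k+1}-q_l).
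\]

\begin{lemma}\label{lem:mono}
(a) In a maximizer, units with score $q_1$ have law $C_0$, and units with score $q_n$ have law $C_M$. If $k$ is the largest index with $Q_1=\dots=Q_k=C_0$, then $\Lambda_k>0$.

(b) Suppose that $\Lambda_k>0$ and that $Q=\bigotimes_jC_{u_j}$ with $0=u_1=\dots=u_k<u_{k+1}\le\dots\le u_n$. Then $\psi$ and $V$ are strictly increasing.
\end{lemma}

\begin{proof}
(a) The first claim follows from \eqref{eq:rep}, since $W_{q_1}<0<W_{q_n}$. Let $\theta=q_{k+1}$. We have $\Lambda_k\ge W_\theta(\infty)$, so it suffices to show that $W_\theta(\infty)>0$. This is clear if $\theta=q_n$.

If $\theta>q_n$, then $W_\theta'=\sum_{l>k}(\theta-q_l)v_l>0$, because $v_n>0$. So $W_\theta(\infty)\le0$ would give $W_\theta<0$ everywhere. By \eqref{eq:rep}, replacing $Q_{k+1}$ by $C_0$ would then strictly increase $\mu$, a contradiction.

(b) Fix $t_0$ and put $\theta=\psi(t_0)$. Then $W_\theta(t_0)=0$ and $W_\theta'(t_0)=H(t_0)\psi'(t_0)$. Suppose that $W_\theta'(t_0)\le0$. Since $W_\theta'=\sum_{l>k}(\theta-q_l)v_l$, this forces $\theta\le q_{k+1}$.

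Let $j>k$ be the last index with $q_j\ge\theta$. By \eqref{eq:logvar}, $v_l/v_j$ is nondecreasing for $k<l\le j$ and nonincreasing for $l>j$. Each term of $W_\theta'/v_j$ is therefore nonincreasing. Hence $W_\theta'\le0$ on $[t_0,\infty)$, and $W_\theta(\infty)\le0$. This contradicts $W_\theta(\infty)\ge W_{q_{k+1}}(\infty)=\Lambda_k>0$.

So $\psi'>0$ everywhere. Since $V(t)$ is an average of $\psi$ over $(t,\infty)$, we get $V>\psi$, and thus $V'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $Q$ be a maximizer, with hazards $h_j$ and index functions $U_j$ from Lemma~\ref{lem:cross}. Take $k$ as in Lemma~\ref{lem:mono}(a).

\emph{Step 1: sorting the hazards.} Let $\tilde h_j(t)$ be the $j$th largest of $h_1(t),\dots,h_n(t)$, and let $\tilde U_j(t)$ be the $j$th smallest of $U_1(t),\dots,U_n(t)$. Then $\tilde h_j(t)=\eta_{\tilde U_j(t)}(t)$, each $\tilde U_j$ is nonincreasing, and $\tilde U_j\equiv0$ for $j\le k$. Sorting leaves $S$ unchanged, so the rearrangement inequality gives $\tilde\mu\ge\mu(Q)$.

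\emph{Step 2: a fixed point.} Let
\[
\cU=\{u\in[0,M]^n:0=u_1=\dots=u_k\le u_{k+1}\le\dots\le u_n\}.
\]
For $u\in\cU$, let $Q^u=\bigotimes_jC_{u_j}$, and write $V_u$ for its function $V$. For fixed $t$, $V_u(t)$ is continuous in $u$ by dominated convergence. By Lemma~\ref{lem:mono}(b), $V_u$ is increasing when $u_{k+1}>0$. Such points are dense, so $V_u$ is nondecreasing for every $u\in\cU$. Define
\[
\mathcal B(u)=\bigl\{w\in\cU:\ \{q_j-V_u(t)\}\{\tilde U_j(t)-w_j\}\ge0\text{ for all }j\text{ and all }t>0\bigr\}.
\]
These sets are convex, and the correspondence has a closed graph.

To see that $\mathcal B(u)$ is nonempty, take $w_j=\sup\{\tilde U_j(t):V_u(t)<q_j\}$, with $\sup\emptyset=0$. As $j$ increases, $\tilde U_j$ increases but the set of admissible $t$ shrinks. However, that set is an initial interval of $(0,\infty)$, and what the constraints require is the value of $\tilde U_j$ beyond it. We therefore modify the choice to
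\[
w_j=\sup\{\tilde U_j(t):V_u(t)>q_j\},\qquad \sup\emptyset=0 .
\]
Now both $\tilde U_j$ and the set $\{t:V_u(t)>q_j\}$ increase with $j$, so $w\in\cU$. If $V_u(t)>q_j$, then $\tilde U_j(t)\le w_j$ by definition. If $V_u(t)<q_j$, then every $t'$ with $V_u(t')>q_j$ exceeds $t$, so $w_j\le\tilde U_j(t)$. Thus $w\in\mathcal B(u)$. As $\cU$ is compact and convex, Kakutani's theorem gives a point $u\in\mathcal B(u)$.

\emph{Step 3: comparison.} The difference $\eta_{u_j}(t)-\tilde h_j(t)$ has the sign of $\tilde U_j(t)-u_j$. Applying \eqref{eq:compare} to $Q^u$ gives
\[
\mu(Q^u)-\tilde\mu=\int S\sum_j(\eta_{u_j}-\tilde h_j)(q_j-V_u)\ge0,
\]
and every summand is nonnegative. Since $Q$ is a maximizer, $\mu(Q^u)=\tilde\mu=\mu(Q)$. So $Q^u$ is also a maximizer. Lemma~\ref{lem:mono}, applied to $Q^u$ with its own value of $k$, shows that its functions $\psi$ and $V_u$ are strictly increasing.

The summands are continuous and must vanish, so $\tilde U_j(t)=u_j$ for all but at most one $t>0$. Each $U_j$ therefore takes finitely many values, and Lemma~\ref{lem:cross} puts each $Q_j$ on the chain. Equality in Step 1 shows that $q_j>q_l$ implies $h_j\ge h_l$. Thus $Q$ equals $Q^u$ up to a permutation of units with equal scores. In particular, $Q$ has the same $\psi$ and $V$ as $Q^u$.

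\emph{Step 4: ties.} Suppose that $q_j=q_l$ and that unit $j$ precedes unit $l$ strictly on the chain. Then $\rho=L_l/L_j-1$ is strictly increasing with $\rho(0)=0$. The function $\omega=S_{-\{j,l\}}W_{q_j}$ involves neither $Q_j$ nor $Q_l$, and $\mu(Q)=q_j+\int L_jL_l\,\omega$. Replacing $Q_l$ by $Q_j$ cannot increase $\mu$, so $\int L_j^2\rho\,\omega\ge0$.

Since $\psi$ is strictly increasing, there is then a finite $t_0\ge0$ such that $\omega<0$ on $(0,t_0)$ and $\omega>0$ on $(t_0,\infty)$. Replacing $Q_j$ by $Q_l$ changes $\mu$ by
\[
\int L_j^2(1+\rho)\rho\,\omega>\{1+\rho(t_0)\}\int L_j^2\rho\,\omega\ge0,
\]
a contradiction. This completes the proof of (i).

\emph{Step 5: thresholds.} The function $V$ increases strictly from $\mu^\star$ to $V(\infty)=\psi(\infty)$. The limiting hazards are $M$ for the units with law $C_0$ and $0$ for the others. Since $(\kappa+M)/\kappa=m^+$, we get $V(\infty)\le\bar\mu$.

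Suppose that $q_j\le\mu^\star$ and $Q_j\ne C_M$. Apply \eqref{eq:compare} to $Q$, taking $\tilde h_j=\eta_M$ and leaving the other hazards unchanged. The integrand is negative, which contradicts optimality. If $q_j\ge\bar\mu$ and $Q_j\ne C_0$, the same argument applies with $\tilde h_j=\eta_0$. This proves (ii).

\emph{Step 6: the variance.} By compactness, some maximizer has the largest variance. Suppose that one of its marginals is $B_p$ with $g<p<1-g$. The mean is affine in $p$ and maximal at an interior point, so it is constant in $p$. The same reasoning then applies to the second moment. We may therefore set $p=g$. After removing all such marginals we still have a maximizer of largest variance, and by (i) it has the form \eqref{eq:form}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tail}}

\begin{proof}
The supremum is attained, because the tail probability is continuous in the treatment probabilities. Start from an optimal $P$ and hold all sets but $i$ fixed. The tail probability is then the mean of a statistic in set $i$ with scores $\tilde q_{ij}=\P(T-T_i\ge x-q_{ij})$, which are nonincreasing in $j$. By Theorem~\ref{thm:chain}, $P_i$ can be replaced by a law of the form \eqref{eq:form} without loss. If the $\tilde q_{ij}$ are all equal, any such law will do. Repeat for $i=1,\dots,I$.
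\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}

\begin{proof}
We work on the original scale. The quantity $km^+/\tau_e(b)$ is the mean of $Y$ under weights proportional to $(b+Y)^{-e}(1+Y)^{-1}$. Increasing $b$, or lowering $e$ from $2$ to $1$, multiplies these weights by a strictly increasing function of $Y$. Since $Y$ is nondegenerate and exceeds $km^+$, the stated inequalities follow.

Theorem~\ref{thm:chain} determines all marginals but the middle one, and puts that one on the chain. If the middle unit takes the value $x$, the conditional mean is $\phi(x)=q+\E[(km^+-qY)/(x+Y)]$. A law on $\{1,b\}$ with mean $m$ therefore gives
\[
\mu=\phi(1)+(m-1)\chi(b),\qquad \chi(b)=\E\Bigl[\frac{qY-km^+}{(b+Y)(1+Y)}\Bigr].
\]
Along the laws $A_b$, the derivative of $\mu$ has the sign of $\chi'(b)$, which is the sign of $\tau_2(b)-q$. Along the laws $B_p$ with $p$ decreasing, it has the sign of $-\chi(\Gamma)$, which is the sign of $\tau_1(\Gamma)-q$. So $\mu$ is unimodal along the chain, with the maxima stated.
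\end{proof}

\subsection{Proof of Proposition~\ref{prop:many}}

\begin{proof}
For a unit $j$, let $\phi_j(x)$ be the mean of the statistic given $X_j=x$. Then
\begin{equation}\label{eq:phi}
\phi_j(x)=q_j+\E\frac{\Xi_j}{\kappa+x+\Sigma_j},\qquad
\Xi_j=\sum_{l\ne j}(q_l-q_j)(\kappa+X_l),\quad \Sigma_j=\sum_{l\ne j}(\kappa+X_l).
\end{equation}
If $X_j$ has the law on $\{0,b\}$ with mean $M$, then
\begin{equation}\label{eq:mub}
\mu=\phi_j(0)+M\int_0^1\phi_j'(yb)\,dy .
\end{equation}

Rescale the targets so that $M<\beta_1<\dots<\beta_d<1$. Take $N$ top units, $d$ middle units and one bottom unit, and put $s=n\kappa+(N+d)M+g$. Let $\xi$ be a centered Bernoulli$(g)$ variable, with variance $v=gM$. Give the bottom unit the score $-1$. Give the $j$th middle unit the score $y_j/s^3$, where
\[
y_j=-6\E\xi^3-3v(2\beta_j/3-M).
\]
Give the top units the common score $q_1$ defined by $Nq_1(\kappa+M)-\kappa-g=-3v/s$. For large $N$, $q_1$ is positive and of order $1/s$, so the three groups are ordered as named.

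In a maximizer, the top units have law $C_0$ and we may write $X_n=g+\xi$. For the $j$th middle unit,
\[
\Xi_j=-\xi-3v/s-y_j/s^2+O(s^{-3}),\qquad \kappa+x+\Sigma_j=s+w+\xi .
\]
Here $w$ is $x-M$ plus the sum of $X_l-M$ over the other middle units, so it is bounded and independent of $\xi$. Differentiating \eqref{eq:phi} and expanding in $1/s$ gives, uniformly in $x\in[0,1]$ and in the laws of the other middle units,
\[
\phi_j'(x)=vs^{-3}+O(s^{-4}),\qquad
\phi_j''(x)=2s^{-5}\bigl(-y_j-3v\,\E w-6\E\xi^3\bigr)+O(s^{-6}).
\]
For large $N$ we have $\phi_j'>0$, so by Theorem~\ref{thm:chain} every middle unit has a law on $\{0,b_j\}$ with mean $M$. Then $\E w=x-M$ and $\phi_j''(x)=6vs^{-5}(2\beta_j/3-x)+O(s^{-6})$. By \eqref{eq:mub},
\[
\partial\mu/\partial b_j=2Mvs^{-5}(\beta_j-b_j)+O(s^{-6}).
\]
Every maximizer therefore has $b_j=\beta_j+O(1/s)$.
\end{proof}

\section{Proofs of results in Section~\ref{sec:alg}}\label{app:alg}

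\subsection{Proof of Theorem~\ref{thm:alg}(i)}

\begin{proof}
Start from a maximizer of the form \eqref{eq:form}. If $r=1$, it is already a grid law. Otherwise fix $2\le j\le r$. Since $|\Xi_j|\le R\Sigma_j$, equations \eqref{eq:phi} and \eqref{eq:mub} give
\[
|\phi_j'''|\le6R\,\E\Sigma_j^{-3},\qquad |\partial^2\mu/\partial b_j^2|\le2MR\,\E\Sigma_j^{-3}.
\]
We have $X_1=M$, and each $X_l$ with $l\le r$ is at least $M$ with probability $M/b_l\ge M$. So $\Sigma_j$ is stochastically larger than $M(1+N)$, where $N$ is binomial with parameters $r-2$ and $M$. Hence
\[
\E\Sigma_j^{-3}\le M^{-3}\,\E(1+N)^{-1}\le\frac{1}{M^4(r-1)} .
\]
The grid spacing is $g/K$. Moving $b_j$ to the better of its two neighboring grid points therefore loses at most
\[
\frac18\Bigl(\frac gK\Bigr)^2\frac{2R}{M^3(r-1)}=\frac{\varepsilon_K}{r-1}.
\]
Do this for $j=2,\dots,r$ in turn, leaving values already on the grid unchanged. The total loss is at most $\varepsilon_K$. Sorting the resulting marginals cannot decrease $\mu$, as in Step 1 of the proof of Theorem~\ref{thm:chain}. Finally, a grid law of the form \eqref{eq:form} is determined by a multiset of $n-2$ marginals chosen from at most $K+2$, which gives the count.
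\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}(ii)}

For $1\le k\le k'\le r<n$, the \emph{box} $(k,k',r)$ consists of the following product laws. Units $j\le k$ have law $C_0$. The \emph{free} units $k<j\le k'$ have laws on $\{0,b_j\}$ with mean $M$, for arbitrary $b_j\in[M,1]$. Units $k'<j\le r$ are Bernoulli$(M)$, and units $j>r$ are Bernoulli$(g)$. By Theorem~\ref{thm:chain}, some box contains a maximizer in its interior, meaning that $M<b_j<1$ for all free units.

Put $\theta=q_{k+1}$. The quantities
\[
s=H(0),\qquad w_0=W_\theta(0),\qquad D=gM\sum_{l>k'}(\theta-q_l)
\]
are constant on the box and can be computed directly.

\begin{lemma}\label{lem:super}
There is an absolute constant $s_0$ such that the following hold for every box with $k<k'$ and $s\ge s_0$.

(a) If the interior of the box contains a maximizer, then $w_0+4D/s\ge0$.

(b) If $w_0+4D/s\ge0$, then $\partial^2\mu/\partial b_j\partial b_l\ge0$ throughout the box, for all distinct free units $j$ and $l$.
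\end{lemma}

\begin{proof}
Here $o(1)$ denotes a quantity bounded in absolute value by a function of $s$ alone that tends to $0$ as $s\to\infty$. We begin with three estimates, valid throughout the box.

First, let $J\subset\{2,\dots,n\}$ have at most two elements. Jensen's inequality gives $S_{-J}(t)\ge e^{-st}$. Also $L_l(t)\le\exp\{-(1-e^{-t})\E X_l\}$ and $L_1(t)\le e^{-t/2}$, so
\[
S_{-J}(t)\le\exp\{-t/2-(s-3)(1-e^{-t})\}.
\]
By Laplace's method, for $d\le5$,
\begin{equation}\label{eq:laplace}
t^de^{-3t}\le f(t)\le t^d\quad\Longrightarrow\quad\int fS_{-J}=\frac{d!+o(1)}{s^{d+1}} .
\end{equation}

Second, a free unit has $L_j(t)=1-M\int_0^te^{-b_jy}dy$. Writing $\dot L_j=\partial L_j/\partial b_j$, we get
\begin{equation}\label{eq:dL}
t^2e^{-t}\le\frac2M\dot L_j(t)\le t^2 .
\end{equation}

Third, the density of the tilted law of $X_l$ lies between $e^{-t}$ and $1/L_l(t)$. Thus $h_l(t)\ge e^{-t}h_l(0)$ and $e^{-t}v_l(0)\le v_l(t)\le v_l(0)/L_l(t)$. Both Bernoulli laws have variance $gM$. Integrating $W_\theta'=\sum_{l>k}(\theta-q_l)v_l$ gives
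\begin{equation}\label{eq:W}
w_0+Dte^{-t}\le W_\theta(t)\le w_0+t\sum_{l>k+1}\frac{(\theta-q_l)v_l(0)}{L_l(t)},\qquad H(t)\ge se^{-t}.
\end{equation}

(a) We may assume $w_0<0$. Work at the maximizer, and put $D^*=\sum_{l>k}(\theta-q_l)v_l(0)$. Lowering $b_{k+1}$ to $M$ cannot increase $\mu$. By \eqref{eq:rep} and \eqref{eq:dL}, this means that $\int fS_{-(k+1)}W_\theta\ge0$ for some $f$ with $t^2e^{-t}\le f\le t^2$. The upper bound in \eqref{eq:W}, together with \eqref{eq:laplace}, gives
\begin{equation}\label{eq:w0}
|w_0|\le(3+o(1))D^*/s .
\end{equation}
Raising $b_{k'}$ to $1$ cannot increase $\mu$ either, so $\int fS_{-k'}W_{q_{k'}}\le0$ for another such $f$. Since
\[
W_{q_{k'}}=W_\theta+(\theta-q_{k'})H\ge w_0+(\theta-q_{k'})se^{-t},
\]
we obtain $(\theta-q_{k'})s\le(1+o(1))|w_0|$. As $v_l(0)\le\E X_l$, it follows that
\[
D^*-D=\sum_{k<l\le k'}(\theta-q_l)v_l(0)\le(\theta-q_{k'})s\le(1+o(1))|w_0| .
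\]
Substituting in \eqref{eq:w0} yields $|w_0|\le(3+o(1))D/s$, which proves (a) for large $s$.

(b) Let $k<j<l\le k'$. Differentiating \eqref{eq:rep} gives
\[
\frac{\partial^2\mu}{\partial b_j\partial b_l}
=\int\dot L_j\dot L_l\,S_{-\{j,l\}}W_{q_j}+(q_l-q_j)\int\dot L_j\,S_{-j}\frac{\partial h_l}{\partial b_l}.
\]
The second term is nonnegative, because $q_l\le q_j$ and $\partial h_l/\partial b_l\le0$. In the first term, $W_{q_j}\ge W_\theta\ge w_0+Dte^{-t}$. By \eqref{eq:laplace} and \eqref{eq:dL}, that term is at least
\[
\frac{M^2}{4}\Bigl\{w_0\,\frac{24+o(1)}{s^5}+D\,\frac{120+o(1)}{s^6}\Bigr\}.
\]
Since $w_0\ge-4D/s$ and $96<120$, this is nonnegative for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(ii)]
We first note that $\mu$ can be evaluated exactly at a grid law. Every partial sum of the $X_j$ has the form $iM+i'g/K$ with integers $0\le i\le n$ and $0\le i'\le nK$. Add the units one at a time. For each pair $(i,i')$, keep track of its probability and of the expectation of the partial sum of $q_j(\kappa+X_j)$ on that event. This yields $\mu$ in $O(n^3K)$ operations.

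Now go through the $O(n^3)$ boxes, and treat each one as follows.
\begin{enumerate}
\item If $k=k'$, the box contains one law, which we evaluate.
\item If $k<k'$ and $s<s_0$, there are at most $r\le s/M<2s_0$ free units. We evaluate all grid laws in the box, of which there are at most $(K+1)^{2s_0}$.
\item If $k<k'$, $s\ge s_0$ and $w_0+4D/s\ge0$, then $-\mu$ is submodular on the grid $\{0,\dots,K\}^{k'-k}$ by Lemma~\ref{lem:super}(b). This grid is the lattice of ideals of $k'-k$ disjoint chains, which is a ring family on at most $nK$ elements. A submodular function on such a family can be minimized with a number of evaluations and arithmetic operations polynomial in the number of elements \citep{sch00}. We thus find the best grid law in the box.
\item In the remaining case, we skip the box.
\end{enumerate}
Return the best law found. By Lemma~\ref{lem:super}(a), a box with a maximizer in its interior is never skipped. The rounding in part (i), before sorting, stays inside that box and produces a grid law within $\varepsilon_K$ of $\mu^\star$. The returned law is at least as good.
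\end{proof}

\end{document}
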